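# A short proof that a slab bisects d+1 measures in ℝ^d

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soberón and Takahashi proved that any $d+1$ absolutely continuous finite measures in $\mathbb R^d$ are simultaneously bisected by the region between two parallel hyperplanes. We prove this with one explicit homotopy on the sphere $S^d$. Bringing a second hyperplane in from infinity deforms the ham sandwich map, which has odd degree, into a map of even degree. The same homotopy proves their theorem on prescribed fractions of well separated measures.

## 1. Introduction

A *slab* in $\mathbb R^d$ is a set $\{x: a\le\langle v,x\rangle\le b\}$ with $v\neq0$ and $-\infty\le a<b<\infty$. As in [ST], one of the two bounding hyperplanes may be at infinity, so half-spaces count as slabs. A slab is *proper* if $a$ is finite.

**Theorem 1** (Soberón–Takahashi [ST, Theorem 1.2]). *Let $d\ge1$, and let $\mu_1,\dots,\mu_{d+1}$ be finite Borel measures on $\mathbb R^d$ that vanish on every hyperplane. Then some slab contains exactly half of each measure.*

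The statement in [ST] is for absolutely continuous measures, which are a special case.

### Previous proofs

I know of five proofs.

* Soberón and Takahashi [ST] lift the measures to thickened polyhedral surfaces in $\mathbb R^{d+1}$. They prove a Borsuk–Ulam theorem for $(\mathbb Z_2)^d$ acting on the product of a sphere and a Stiefel manifold, apply it, and pass to a limit.
* Blagojević and Crabb [BC] obtain the theorem within a general framework based on characteristic classes of vector bundles.
* Hubard and Soberón [HS] give an elementary proof. They count the bisecting arrangements of a special finite point configuration, show that the parity of this count survives generic motions of the points, and approximate measures by point sets.
* Sadovek and Soberón [SS] lift along a moment curve and compute a Fadell–Husseini index for the group $(\mathbb Z_2)^2$.
* Lessure and Soberón [LS, Theorem 1.4] streamline the original proof. They use a parabolic lifting and another Borsuk–Ulam theorem for the product of a sphere and a Stiefel manifold.

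The last four papers also prove generalizations, to more hyperplanes or to mass assignments, which are not considered here.

### What is new

The contribution is the proof in Section 2, which rests on the family of sets

$$\{x:\ -h-t\le\langle w,x\rangle\le h\},\qquad (w,h)\in S^d,\quad 0\le t\le\infty .$$

It needs no lifting, Stiefel manifold, characteristic class, generic point configuration, choice of halving hyperplanes, or approximation of the measures. Its topological input is the degree of a self-map of a sphere, including Borsuk's theorem that an odd map has odd degree.

Section 2 is complete by itself. Section 3 shows that even the use of degree can be replaced by a short count. Section 4 uses the same family to prove [ST, Theorem 1.5] under a weaker hypothesis.

Playing an odd degree against an even one is a known device. Lessure and Soberón use it for axis-parallel wedges [LS, Theorem 1.6], though not for parallel hyperplanes. Schnider [S] uses related degree arguments for double wedges. The parametrization of half-spaces by $S^d$ comes from the standard proof of the ham sandwich theorem.

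## 2. The proof

Write points of the unit sphere $S^d\subset\mathbb R^d\times\mathbb R$ as $(w,h)$, and put $\rho(w,h)=(-w,h)$. The involution $\rho$ fixes only the two poles $(0,\pm1)$.

We use three textbook facts about continuous maps $S^d\to S^d$.

* Homotopic maps have the same degree [H, §2.2].
* The degree of a smooth map has the same parity as the number of preimages of any regular value [M, §§4–5].
* An odd map, meaning one with $g(-u)=-g(u)$, has odd degree [H, Proposition 2B.6].

**Lemma 2.** *Let $f,g:S^d\to\mathbb R^{d+1}$ be continuous, with $f\circ\rho=f$ and $g$ odd. Then every homotopy from $f$ to $g$ has a zero.*

*Proof.* Otherwise $f/|f|$ is homotopic to $g/|g|$, and so has odd degree. We may assume that $f$ is smooth: take a close smooth approximation $P$ and replace $f$ by $(P+P\circ\rho)/2$. By Sard's theorem, $f/|f|$ has a regular value that is not the image of a pole. Its preimages are paired off by $\rho$, so the degree is even, a contradiction. ∎

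*Proof of Theorem 1.* After rescaling, and replacing any zero measure by a Gaussian, we may assume that each $\mu_i$ is a probability measure. Write $\mu=(\mu_1,\dots,\mu_{d+1})$ and $c=(\frac12,\dots,\frac12)$. For $(w,h)\in S^d$ and $t$ in the compact interval $[0,\infty]$, put

$$A_t(w,h)=\{x\in\mathbb R^d:\ -h-t\le\langle w,x\rangle\le h\},\qquad F_t(w,h)=\mu(A_t(w,h))-c .$$

The map $F$ is continuous by dominated convergence. Indeed, near any given $(w,h,t)$, the truth value of "$x\in A_t(w,h)$" is constant for almost every fixed $x$. If $w\ne0$, the exceptional $x$ lie in at most two hyperplanes. At the poles there are no exceptions: both inequalities hold strictly at $(0,1)$, and the right-hand one fails strictly at $(0,-1)$.

Now look at the two ends of the homotopy.

* At $t=0$ we have $A_0(w,h)=\{x:|\langle w,x\rangle|\le h\}$. Hence $F_0\circ\rho=F_0$.
* At $t=\infty$ we have $A_\infty(w,h)=\{x:\langle w,x\rangle\le h\}$. Up to a null set, its complement is $A_\infty(-w,-h)$. Hence $F_\infty$ is odd.

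By Lemma 2, some $A_t(w,h)$ has measure $\frac12$ for every $\mu_i$. This set is neither null nor all of $\mathbb R^d$, so it is a slab. ∎

## 3. Lemma 2 without degree theory

This section is optional. It proves Lemma 2 by Ky Fan's method of counting alternating simplices [F]. With it, the proof of Theorem 1 quotes no result from algebraic or differential topology.

Suppose that $F:S^d\times[0,1]\to\mathbb R^{d+1}$ is a homotopy from $f$ to $g$ with no zero. By compactness, $\|F\|_\infty\ge\delta$ at every point, for some $\delta>0$. Label each point by $\pm j$, where $j$ is the first index of a coordinate of $F$ of largest absolute value, and the sign is the sign of that coordinate. At points with opposite labels, the values of $F$ differ by at least $2\delta$.

Identify $S^d$ radially with the boundary of the cross-polytope. Subdivide the cell complex $S^d\times[0,1]$ barycentrically, repeating until no edge has oppositely labelled endpoints. This is possible by uniform continuity. The resulting triangulation is invariant under $\rho$ and under the antipodal map.

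Call a $k$-simplex *positive* if its vertex labels are $+j_0,-j_1,+j_2,\dots$ with $j_0<j_1<\dots<j_k$. Call it *negative* if they are $-j_0,+j_1,-j_2,\dots$, and *alternating* in either case.

Let $k\ge1$, and list the labels of a $k$-simplex in order of absolute value.

* If the simplex is alternating, it has exactly one positive facet, obtained by deleting either the first or the last label.
* Otherwise, choose two equal labels if there are any, and two consecutive labels of the same sign if there are none. A positive facet must omit one of the two, and if one omission works then so does the other. So the simplex has zero or two positive facets.

In a triangulated $k$-manifold $M$, a $(k-1)$-simplex lies in one $k$-simplex if it is in $\partial M$, and in two otherwise. Double counting gives

$$\#\{\text{alternating $k$-simplices of }M\}\equiv\#\{\text{positive $(k-1)$-simplices of }\partial M\}\pmod 2.\tag{1}$$

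At the end of the cylinder carrying $g$, let $p_k$ be the number of positive $k$-simplices in the coordinate sphere $S^k\subset S^d$. The antipodal map negates labels, so $p_0=1$. For $k\ge1$, the same symmetry shows that $p_k$ is the number of alternating $k$-simplices in the upper hemisphere of $S^k$. By (1), $p_k\equiv p_{k-1}$. Hence $p_d$ is odd.

At the end carrying $f$, the involution $\rho$ preserves labels and moves every facet of the cross-polytope to a different facet. So this end has an even number of positive $d$-simplices.

By (1), the cylinder $S^d\times[0,1]$ contains an alternating $(d+1)$-simplex. Its labels have $d+2$ distinct absolute values in $\{1,\dots,d+1\}$, which is impossible. ∎

## 4. Further consequences

### Prescribed fractions

Let $\mu_1,\dots,\mu_{d+1}$ be probability measures vanishing on hyperplanes, and keep the notation of Section 2. Put

$$\Gamma=\{\mu(H): H\text{ is a closed half-space, }\varnothing,\text{ or }\mathbb R^d\}\subset\mathbb R^{d+1}.$$

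**Theorem 3.** *If $\alpha$ can be joined to $c$ by a path in $\mathbb R^{d+1}\setminus\Gamma$, then $\mu(A)=\alpha$ for some proper slab $A$.*

*Proof.* Let $\gamma:[0,1]\to\mathbb R^{d+1}\setminus\Gamma$ run from $\alpha$ to $c$. Follow the homotopy $\mu(A_t(\cdot))-\alpha$, $0\le t\le\infty$, by the homotopy $\mu(A_\infty(\cdot))-\gamma(s)$, $0\le s\le1$. Together they join a $\rho$-invariant map to an odd map, so Lemma 2 gives a zero.

The second homotopy has no zero, because $\gamma$ avoids $\Gamma$. Hence $\mu(A_t(w,h))=\alpha$ for some $(w,h)$ and some finite $t$. Since $\alpha\notin\Gamma$, this set is neither null nor $\mathbb R^d$. So it is a proper slab. ∎

The measures are *well separated* if the supports of any subfamily can be separated from the remaining supports by a hyperplane.

**Corollary 4.** *Suppose that no hyperplane has positive mass of every $\mu_i$ on both of its sides. Then every $\alpha\in(0,1)^{d+1}$ equals $\mu(A)$ for some proper slab $A$. In particular, this holds for well separated measures, which is [ST, Theorem 1.5].*

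*Proof.* The hypothesis says that $\Gamma$ misses the open cube $(0,1)^{d+1}$. Apply Theorem 3 to the segment from $\alpha$ to $c$.

For the last assertion, suppose that some hyperplane has positive mass of every $\mu_i$ on both sides. The convex hull of the support of $\mu_i$ is full-dimensional, so the hyperplane contains an interior point $x_i$ of it. These $d+1$ points lie in a $(d-1)$-dimensional affine space. By Radon's theorem they split into two subfamilies whose convex hulls meet. The corresponding families of supports cannot be separated. ∎

### Concentric spheres

Let $\mu_1,\dots,\mu_{d+2}$ be absolutely continuous finite measures on $\mathbb R^d$. Their images under $x\mapsto(x,|x|^2)$ vanish on the hyperplanes of $\mathbb R^{d+1}$, so Theorem 1 applies to them directly. It gives a bisecting set

$$\{x:\ a\le\langle v,x\rangle+s|x|^2\le b\}.$$

If $s\neq0$, this is the region between two spheres centred at $-v/(2s)$, with radii in $[0,\infty]$. If $s=0$, it is a slab, the degenerate case with centre at infinity. This is the "bagel ham sandwich theorem" [ST, Corollary 1.3], derived as in [ST].

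### Arbitrary measures

The version for arbitrary measures in [HS] follows by the usual limit. Let $X_i$ be a random vector whose law is any Borel probability measure $\mu_i$, and let $Z$ be an independent standard Gaussian vector. Apply Theorem 1 to the laws of $X_i+Z/n$, obtaining slabs with parameters $(v_n,a_n,b_n)$ and $|v_n|=1$. A subsequence converges to some $(v,a,b)\in S^{d-1}\times[-\infty,\infty]^2$. Fatou's lemma gives

$$\mu_i\{x:a<\langle v,x\rangle<b\}\ \le\ \tfrac12\ \le\ \mu_i\{x:a\le\langle v,x\rangle\le b\}\qquad(1\le i\le d+1).$$

### The hyperplane at infinity is needed

Theorem 1 would be false if only proper slabs were allowed. Let $\mu_1$ and $\mu_2$ be the laws of $Z$ and $2Z$. A proper slab $A$ with $\mu_1(A)=\frac12$ has the origin in its interior, and therefore $\mu_2(A)=\mu_1(\frac12A)<\frac12$.
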